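\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{basicsetup}{Basic Setup}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Cpt}{\mathbb{K}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\SB}{\mathfrak{S}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Cstr}{\mathrm{C}^*_\rho}
\newcommand{\ii}{\mathrm{i}}
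\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\sK}{sK}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Strong phases from the Pimsner--Voiculescu sequence]{Strong topological phases from the Pimsner--Voiculescu sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Thiang proved that every coarse index comes from a strong equivariant one when the symmetry group is torsion-free nilpotent. Their proof uses Dirac operators and the coarse Baum--Connes isomorphism. We derive the theorem from the Pimsner--Voiculescu sequence by two short inductions. The argument also works in real K-theory, and a variant shows that the strong-to-coarse comparison maps are bijective.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Only some of the topological invariants of a periodic insulator survive when its periodicity is disturbed. These are called strong, and there are two ways to make the word precise. Let a discrete group $\Gamma$ act properly and cocompactly on a metric space $X$. Following Kubota \cite{Kub} and Ewert--Meyer \cite{EM}, one may discard the symmetry at once, and pass from the equivariant Roe algebra $\Cst(X)^\Gamma$ to the Roe algebra $\Cst(X)$. Li and Thiang \cite{LT} instead run through the poset $\SB$ of finite-index subgroups $G\subseteq\Gamma$. They call a class weak if it becomes divisible in the colimit, and define $\sK_*(\Cst(X)^G)$ as the quotient by the weak classes.

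Their main theorem \cite[\S5.3.2]{LT} relates the two notions. \emph{If $\Gamma$ is finitely generated, torsion-free and nilpotent, and is represented with a magnetic $2$-cocycle $\sigma$, then the comparison maps
\[
\sK_i(\Cst(X)^G)\longrightarrow\K_i(\Cst(X)),\qquad G\in\SB,
\]
are surjective.} For finite extensions of such groups, surjectivity follows at the level of the colimit \cite[\S5.3.3]{LT}.

The proof in \cite{LT} is the only one we know of in this generality. It replaces $X$ by the Mal'cev completion of $\Gamma$, which is shown to be uniformly contractible with bounded coarse geometry, and which has finite asymptotic dimension by a theorem of Carlsson and Goldfarb. Yu's theorem \cite{Yu98} then identifies $\K_*(\Cst(X))$ with K-homology. Finally, a twisted spin Dirac operator is shown to represent a generator and to have an equivariant index.

We give a proof which never leaves the discrete group. It uses no assembly map, K-homology or differential operator, and its only substantial input is the Pimsner--Voiculescu (PV) sequence. Both Roe algebras are $d$-fold crossed products by $\Z$, where $d$ is the Hirsch length of $\Gamma$. The composite $\Delta$ of the $d$ boundary maps gives a commutative square
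\begin{equation}\label{eq:square}
\begin{tikzcd}
\K_i(\Cst(X)^\Gamma)=\K_i(\Cpt\rtimes_{\bar\sigma}\Gamma)\ar[r]\ar[d,"\Delta"'] &
\K_i(\ell^\infty(\Gamma,\Cpt)\rtimes_{\bar\sigma}\Gamma)=\K_i(\Cst(X))\ar[d,"\Delta"]\\
\K_{i-d}(\Cpt)\ar[r,"\simeq"] & \K_{i-d}(\ell^\infty(\Gamma,\Cpt))^\Gamma .
\end{tikzcd}
\end{equation}
The right arrow is bijective, because every function on $\Z$ is a difference $u(n)-u(n+1)$ (Lemma~\ref{lem:inj}). The left arrow is surjective (Lemma~\ref{lem:surj}), and this is the step that replaces the Dirac operator. Dividing $\Gamma$ by a central copy of $\Z$ introduces a twist parametrized by a circle. After one point of the circle is deleted, the twist has a logarithm and can be scaled away. The same scaling removes the magnetic field. Hence the top arrow is surjective, which is Theorem~\ref{thm:main}.

That proof is contained in Sections~\ref{sec:roe} and~\ref{sec:main}. The remaining sections treat the other theorems of \cite{LT}. Section~\ref{sec:pictures} identifies the Roe algebra and group algebra pictures of symmetry breaking \cite[\S3.3]{LT}, for all countable groups and without cocycle computations. Section~\ref{sec:weak} obtains the four colimits computed in \cite[\S\S4, 6, 7]{LT} from one formula, and shows that the comparison maps are also injective. No result of \cite{LT} is used.

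Several ingredients have precedents. The description of a Roe algebra as a crossed product goes back to Higson and Yu, see \cite{Yu95}. The PV sequence was applied to Roe algebras of free abelian groups by Kubota \cite[\S2.3.1]{Kub} and Li--Willett \cite{LW}, and Lemma~\ref{lem:inj} extends their calculation. The untwisted comparison map for $\Z^d$ is determined in \cite{EM}. Iterated PV lifts for $\Z^d$, where each boundary map is separately surjective, appear in \cite[\S4.2]{PS} and \cite[\S7.1]{LT}. Deformation of cocycles and decomposition over a central subgroup are familiar from Elliott \cite{Ell}, Anderson--Paschke \cite{AP} and Packer--Raeburn \cite{PR}. The step we have not found in the literature is their combination in Lemma~\ref{lem:surj}.

\section{Equivariant Roe algebras and twisted crossed products}\label{sec:roe}

In this section, we fix the setting of \cite{LT} and write all the Roe algebras as crossed products by the same group $\Gamma$.

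\begin{notation}
The ground field $\F$ is $\C$ or $\R$. For $\F=\R$, the symbol $\K_i$ means $\mathrm{KO}_i$. In both cases $\K_i(\F)$ is cyclic. All $2$-cocycles are normalized. The theorem quoted in the Introduction concerns $\F=\C$.
\end{notation}

\subsection{$X$-$\Gamma$-modules and strong quotients}

\begin{basicsetup}
A countable group $\Gamma$ acts properly by isometries\footnote{This is the convention of \cite{WY}. It is implicit in \cite[\S2.3]{LT}, where $X$ is taken to be equivariantly coarsely equivalent to $\Gamma$.} on a proper metric space $X$. The Hilbert space $\Hil\ne0$ is a $\sigma$-twisted \emph{$X$-$\Gamma$-module}: it carries a non-degenerate representation of $\mathrm C_0(X)$, and unitaries $U_g$ which implement the action and satisfy $U_gU_h=\sigma(g,h)U_{gh}$ for a scalar $2$-cocycle $\sigma$. There is a bounded \emph{fundamental domain}, that is, a bounded Borel set $D$ with $X=\bigcup_g g\overline D$ and $\sum_g\chi_{gD}=1_\Hil$.
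\end{basicsetup}

Put $\Hil_D=\chi_D\Hil$. The module is \emph{ample} if no non-zero element of $\mathrm C_0(X)$ acts compactly. This forces $\dim\Hil_D=\infty$, since a compact set meets only finitely many translates of $D$. The Basic Setup passes to each finite-index subgroup $G$: take the union of the translates of $D$ by representatives of $G\backslash\Gamma$.

For a subgroup $G\subseteq\Gamma$, let $\Cst(X)^G=\Cst(X,\Hil)^G$ be the norm closure of the locally compact operators of finite propagation which commute with $U_g$ for all $g\in G$. The trivial subgroup gives $\Cst(X)$. Let $\SB$ be the poset of finite-index subgroups, and $\Cst(X)^\SB$ the closure of $\bigcup_{G\in\SB}\Cst(X)^G$.

\begin{definition}[{\cite[\S5.1]{LT}}]
The \emph{weak subgroup} of $\K_i(\Cst(X)^\SB)$ is its maximal divisible subgroup. The weak subgroup of $\K_i(\Cst(X)^G)$, $G\in\SB$, is the preimage of this subgroup. The respective quotients are denoted $\sK_i(\Cst(X)^\SB)$ and $\sK_i(\Cst(X)^G)$.
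\end{definition}

If $\K_i(\Cst(X))$ has no non-zero divisible subgroup, the inclusions into $\Cst(X)$ annihilate the weak subgroups. The induced maps
\begin{equation}\label{eq:comparison}
\sK_i(\Cst(X)^G)\to\K_i(\Cst(X)),\qquad \sK_i(\Cst(X)^\SB)\to\K_i(\Cst(X))
\end{equation}
are the \emph{strong-to-coarse} and \emph{strong-colimit-to-coarse comparison maps}.

\subsection{Transforming Roe algebras to crossed products}

Let $\Gamma$ act on a C*-algebra $A$, and let $\omega$ be a $2$-cocycle with values in the $\Gamma$-fixed central unitary multipliers of $A$. The reduced twisted crossed product $A\rtimes_\omega\Gamma$ is the closed span of elements $av_g$ subject to
\[
v_gav_g^*=g\cdot a,\qquad v_gv_h=\omega(g,h)v_{gh}.
\]
It is the unique completion on which $\sum a_gv_g\mapsto a_1$ extends to a faithful conditional expectation. A \emph{morphism} $(A,\omega)\to(A',\omega')$ is an equivariant $*$-homomorphism $\varphi$ with $\varphi(\omega(g,h)a)=\omega'(g,h)\varphi(a)$. It induces the $*$-homomorphism $av_g\mapsto\varphi(a)v_g$. See \cite{ZM}; the real case follows by complexifying.

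On $\ell^2(\Gamma)$, define
\[
\lambda(g)\delta_x=\sigma(g,x)\delta_{gx},\qquad \rho(g)\delta_{xg}=\bar\sigma(x,g)\delta_x .
\]
By the cocycle identity, these are commuting projective representations with cocycles $\sigma$ and $\bar\sigma$. The operators $\rho(g)$ generate $\Cstr(\Gamma,\bar\sigma)$. Write $\Cpt=\Cpt(\Hil_D)$, and for any subgroup $G$ put
\[
A_G=\{f\in\ell^\infty(\Gamma,\Cpt): f(gx)=f(x)\text{ for all }g\in G,\ x\in\Gamma\}.
\]
The whole group $\Gamma$ acts on $A_G$ by $(g\cdot f)(x)=f(xg)$. The extreme cases are $A_\Gamma=\Cpt$ and $A_1=\ell^\infty(\Gamma,\Cpt)$.

\begin{proposition}\label{prop:crossed}
The unitary $V_D\colon\Hil\to\ell^2(\Gamma)\otimes\Hil_D$ given by $U_x\zeta\mapsto\delta_x\otimes\zeta$, $\zeta\in\Hil_D$, identifies $\Cst(X)^G$ with $A_G\rtimes_{\bar\sigma}\Gamma$ for all subgroups $G$ simultaneously. In particular, it identifies $\Cst(X)^\Gamma$ with $\Cstr(\Gamma,\bar\sigma)\otimes\Cpt$.
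\end{proposition}

\begin{proof}
The unitary carries $U_g$ to $\lambda(g)\otimes1$, and turns an operator $T$ into a matrix whose $(x,y)$ entry corresponds to $\chi_{xD}T\chi_{yD}$. The distance between $xD$ and $yD$ and the diameter of their union depend only on $x^{-1}y$. By properness, the distance is below a given bound for only finitely many values of $x^{-1}y$. So $T$ has finite propagation exactly when its entries vanish for $x^{-1}y$ outside a finite set. Such a $T$ is locally compact exactly when its entries are compact.

These operators are thus the finite sums $\sum_sf_s\rho(s)$, with unique coefficients $f_s\in A_1$. Conjugation by $\lambda(g)$ fixes $\rho(s)$ and translates $f_s$ on the left, so $G$-invariance means that every $f_s$ lies in $A_G$. Finally, $\rho(s)f\rho(s)^*=s\cdot f$, and taking the diagonal of a matrix is the required faithful expectation.
\end{proof}

\begin{lemma}\label{lem:product}
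If $\dim\Hil_D=\infty$, evaluation at the points of $\Gamma$ gives an isomorphism from $\K_i(A_1)$ to the group $\Map(\Gamma,\K_i(\F))$ of all functions.
\end{lemma}

\begin{proof}
Compressing by a finite-rank projection at each point, we see that $A_1$ is the closure of a directed union of products $\prod_{x\in\Gamma}\Mat_{n_x}(\F)$, with arbitrary sizes $n_x$. Projections over such a product are equivalent exactly when their ranks agree pointwise. This proves the claim for $i=0$. Every unitary matrix, of determinant $1$ if $\F=\R$, is the exponential of a skew-adjoint matrix of norm at most $\pi$. This proves it for $i=1$, and completes the complex case. For the other real degrees, see Appendix~\ref{app:real}.
\end{proof}

\subsection{Magnetic cocycles}

Call $\sigma$ \emph{exponential} if it is cohomologous to $e^{\ii c}$ for an additive $2$-cocycle $c\colon\Gamma\times\Gamma\to\R$. For $\F=\R$, the word shall mean $\sigma=1$.

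The hypothesis used in \cite[Appendix A.1]{LT} is the following. Let $\Gamma$ act on a connected, simply connected manifold, such as its Mal'cev completion, and let $\mathcal A$ be a real $1$-form with $d\mathcal A$ invariant. Choose real functions $\theta_g$ with $d\theta_g=\mathcal A-g\cdot\mathcal A$ and $\theta_1=0$, where $g$ acts by $(g^{-1})^*$. A cocycle is \emph{magnetic} if it is cohomologous to that of the operators $\xi\mapsto e^{\ii\theta_g}\,(g\cdot\xi)$.

\begin{lemma}\label{lem:magnetic}
Magnetic cocycles are exponential.
\end{lemma}

\begin{proof}
These operators have cocycle $e^{\ii c}$ with $c(g,h)=\theta_g+g\cdot\theta_h-\theta_{gh}$. Each function $c(g,h)$ has zero differential, so it is constant. As the coboundary of the function-valued cochain $\theta$, the map $c$ satisfies the additive cocycle identity.
\end{proof}

\section{Strong-to-coarse comparison maps}\label{sec:main}

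In this section, $\Gamma$ is finitely generated, torsion-free and nilpotent. It therefore has a series of normal subgroups
\[
1=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_d=\Gamma
\]
with $\Gamma_j/\Gamma_{j-1}$ infinite cyclic and central in $\Gamma/\Gamma_{j-1}$ \cite[\S5.2]{Rob}. Fix elements $a_j\in\Gamma_j$ which generate these quotients.

\subsection{The iterated boundary map}

\begin{theorem}[{\cite{PV}; see \cite[\S1.5]{Sch} for $\F=\R$}]\label{thm:PV}
Let $\beta$ be an automorphism of a C*-algebra $B$, implemented by $v$ in $B\rtimes\Z$. There is a natural exact sequence
\[
\cdots\to\K_i(B)\xrightarrow{1-\beta_*}\K_i(B)\to\K_i(B\rtimes\Z)\xrightarrow{\partial}\K_{i-1}(B)\xrightarrow{1-\beta_*}\cdots,
\]
whose middle arrow is induced by inclusion. Here $\partial$ is the boundary map of the Toeplitz extension of $B\rtimes\Z$, which is generated inside $(B\rtimes\Z)\otimes\Cst(S)$ by $B\otimes1$ and $Bv\otimes S$, with $S$ the unilateral shift. The K-theory of its ideal is identified with $\K_*(B)$ through $b\mapsto b\otimes(1-SS^*)$.
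\end{theorem}

For any pair $(A,\omega)$ we have $A\rtimes_\omega\Gamma_j=(A\rtimes_\omega\Gamma_{j-1})\rtimes\Z$, with $v=v_{a_j}$. Let $\partial_j$ be the corresponding boundary map, and set
\[
\Delta_j=\partial_1\circ\dots\circ\partial_j\colon\K_i(A\rtimes_\omega\Gamma_j)\to\K_{i-j}(A),\qquad\Delta=\Delta_d .
\]
We record two formal properties.
\begin{enumerate}
\item[(P1)] The maps $\Delta_j$ commute with morphisms of pairs. By the five lemma, a morphism which induces an isomorphism on $\K_*(A\rtimes_\omega\Gamma_j)$ for one $j$ does so for all larger $j$. The same holds after tensoring with $\Q$.
\item[(P2)] The maps $\partial_j$ are equivariant for the action of $\Gamma$ by $\Ad_{v_g}$. Indeed, put $B=A\rtimes_\omega\Gamma_{j-1}$. Since $ga_jg^{-1}\in\Gamma_{j-1}a_j$, the automorphism $\Ad_{v_g}$ preserves both $B$ and $Bv_{a_j}$. So $\Ad_{v_g}\otimes\mathrm{id}$ is an automorphism of the Toeplitz extension.
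\end{enumerate}

\begin{lemma}\label{lem:inj}
Let $M=\K_*(A)$, and suppose that $1-a_j$ maps the invariants $M^{\Gamma_{j-1}}$ onto themselves for every $j$. Then $\Delta$ is injective with image $M^\Gamma$. The hypothesis holds if $M=\Map(\Gamma,T)$ for an abelian group $T$, with $\Gamma$ acting by right translation.
\end{lemma}

\begin{proof}
Suppose that $\Delta_{j-1}$ identifies $\K_*(A\rtimes_\omega\Gamma_{j-1})$ with $M^{\Gamma_{j-1}}$, as it does for $j=1$. By (P2), it turns the map $1-\beta_*$ of the $j$-th PV sequence into the surjection $1-a_j$. So $\partial_j$ is injective, and $\Delta_j$ has image $(M^{\Gamma_{j-1}})^{a_j}=M^{\Gamma_j}$.

If $M=\Map(\Gamma,T)$, then $M^{\Gamma_{j-1}}$ consists of all functions on $\Gamma/\Gamma_{j-1}$. Every orbit of $a_j$ on this set is infinite, so $u(x)-u(xa_j)=f(x)$ can be solved for $u$ recursively along each orbit.
\end{proof}

\begin{lemma}\label{lem:surj}
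Let $\Gamma$ act trivially on $A$, and let $c$ be an additive $2$-cocycle with values in the skew-adjoint central multipliers of $A$. Then
\[
\Delta\colon\K_i(A\rtimes_{\exp c}\Gamma)\to\K_{i-d}(A)
\]
is surjective for every $i$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $A$ and $c$ at once. The case $d=0$ is trivial.

\emph{Scaling the twist away.} Give $\mathrm C([0,1],A)$ the cocycle $t\mapsto\exp(tc)$. Evaluations at $0$ and $1$ are morphisms to $(A,1)$ and $(A,\exp c)$, and they are isomorphisms on the K-theory of the coefficients. By (P1), they give an isomorphism
\begin{equation}\label{eq:untwist}
\K_*(A\rtimes_{\exp c}\Gamma)\simeq\K_*(A\rtimes\Gamma)
\end{equation}
which commutes with $\Delta$. So we may assume $c=0$.

\emph{Dividing by $\Gamma_1$.} Let $\Lambda=\Gamma/\Gamma_1$, with its induced series of length $d-1$. Put $z=v_{a_1}$, which is central, and $B=A\rtimes\Gamma_1=A\otimes\Cst(z)$. Choose a section $s\colon\Lambda\to\Gamma$ whose image contains $1,a_2,\dots,a_d$. Then
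\[
v_{s(p)}v_{s(q)}=z^{\nu(p,q)}v_{s(pq)}
\]
for an additive $2$-cocycle $\nu\colon\Lambda\times\Lambda\to\Z$. Hence $A\rtimes\Gamma_j=B\rtimes_{z^\nu}(\Gamma_j/\Gamma_1)$ for $j\geq1$, with trivial action on $B$. Thus $\Delta=\partial_1\circ\Delta'$, where $\Delta'$ is the iterated boundary map of $B\rtimes_{z^\nu}\Lambda$.

\emph{Deleting a point of the circle.} Let $I$ be the kernel of the evaluation $B\to A$ at $z=-1$. The principal logarithm $\ell=\log z$ is bounded and continuous on the circle minus $-1$, so it is a skew-adjoint central multiplier of $I$. This is also true for $\F=\R$, since $\log\bar z=\overline{\log z}$. The inclusion is a morphism
\[
(I,\exp(\nu\ell))\to(B,z^\nu),
\]
and the induction hypothesis applies to its source. So the image of $\Delta'$ contains the image of $\K_*(I)$ in $\K_*(B)$.

The inclusion $A\subseteq B$ splits the evaluation, so $\K_*(B)=\K_*(I)\oplus\K_*(A)$. By the PV sequence of the trivial automorphism, $\partial_1$ is surjective and vanishes on the second summand. It therefore maps $\K_*(I)$ onto $\K_{*-1}(A)$, and $\partial_1\circ\Delta'$ is surjective.
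\end{proof}

\subsection{Surjectivity of the comparison maps}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be finitely generated, torsion-free and nilpotent, of Hirsch length $d$. Let $\Hil$ be an ample module as in the Basic Setup, with $\sigma$ exponential, for instance magnetic. Then $\K_i(\Cst(X))\simeq\K_{i-d}(\F)$, and the comparison map
\[
\sK_i(\Cst(X)^G)\to\K_i(\Cst(X))
\]
is defined and surjective for every $G\in\SB$ and every $i$.
\end{theorem}

\begin{proof}
Multiplying the $U_g$ by phases changes none of the Roe algebras. So we may assume $\bar\sigma=\exp c$ for an imaginary additive cocycle $c$, with $c=0$ if $\F=\R$. Proposition~\ref{prop:crossed} and (P1), applied to $\Cpt=A_\Gamma\subseteq A_1$, give the square \eqref{eq:square}. By Lemma~\ref{lem:product}, the invariants in $\K_*(A_1)$ are the constant functions, so the bottom arrow is bijective. The right arrow is bijective by Lemma~\ref{lem:inj}, and the left arrow is surjective by Lemma~\ref{lem:surj}.

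Thus $\K_i(\Cst(X))\simeq\K_{i-d}(\F)$ is cyclic, so the maps \eqref{eq:comparison} are defined. Moreover, the top arrow is surjective, and it factors through $\sK_i(\Cst(X)^G)$ for each $G\in\SB$.
\end{proof}

\begin{corollary}\label{cor:virtual}
Let $\widetilde\Gamma$ contain a finitely generated, torsion-free, nilpotent subgroup $\Gamma$ of finite index. Let $\Hil$ be an ample $X$-$\widetilde\Gamma$-module as in the Basic Setup, whose cocycle is exponential on $\Gamma$, for instance magnetic. Then the strong-colimit-to-coarse comparison map of $\widetilde\Gamma$ is surjective in every degree.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\Gamma$. The surjection $\K_i(\Cst(X)^\Gamma)\to\K_i(\Cst(X))$ has cyclic target, and it factors through the strong colimit of $\widetilde\Gamma$.
\end{proof}

\section{Symmetry breaking with group C*-algebras}\label{sec:pictures}

In this section, $\Gamma$, $\sigma$ and $\Hil$ are arbitrary, subject to the Basic Setup. For $G\in\SB$, choose a bounded fundamental domain for $G$. Proposition~\ref{prop:crossed}, with $G$ in place of $\Gamma$, and stability of K-theory give an isomorphism
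\[
\alpha_G\colon\K_i(\Cst(X)^G)\xrightarrow{\sim}\K_i(\Cstr(G,\bar\sigma)).
\]
For $H\subseteq G$ in $\SB$, let $\iota_{H\backslash G}$ be the inclusion $\Cst(X)^G\subseteq\Cst(X)^H$. Its counterpart
\[
\phi_{H\backslash G}\colon\K_i(\Cstr(G,\bar\sigma))\to\K_i(\Cstr(H,\bar\sigma))
\]
is defined in \cite[\S3.2]{LT} by choosing a section $s\colon H\backslash G\to G$ and conjugating with
\[
\eta_s\colon\ell^2(G)\to\ell^2(H)\otimes\ell^2(H\backslash G),\qquad\lambda(h)\delta_{s(k)}\mapsto\delta_h\otimes\delta_k .
\]
Give $G$ a proper left-invariant metric. Then $\ell^2(G)$, with the operators $\lambda(h)$, is itself a $G$-$H$-module, and $\eta_s$ is the unitary $V_D$ for the fundamental domain $D=s(H\backslash G)$. So $\phi_{H\backslash G}$ is induced by the inclusion
\[
\kappa\colon\Cstr(G,\bar\sigma)=\Cst(G,\ell^2(G))^G\subseteq\Cst(G,\ell^2(G))^H,
\]
followed by the map $\alpha_H$ of this module. This observation reduces the next theorem to the usual covering isometry argument, cf.~\cite[Chapter 5]{WY}.

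\begin{theorem}\label{thm:pictures}
The maps $\alpha_G$ and $\phi_{H\backslash G}$ do not depend on the choices made, and
\[
\alpha_H\circ\K_i(\iota_{H\backslash G})=\phi_{H\backslash G}\circ\alpha_G .
\]
Consequently, the $\phi_{H\backslash G}$ form a directed system which is naturally isomorphic to that of the $\K_i(\iota_{H\backslash G})$, and its colimit is $\K_i(\Cst(X)^\SB)$.
\end{theorem}

\begin{proof}
Call $\zeta\in\Hil$ \emph{$G$-wandering} if it has bounded support and the vectors $U_g\zeta$, $g\in G$, are orthonormal. Then $J_\zeta\delta_g=U_g\zeta$ defines an isometry $\ell^2(G)\to\Hil$ intertwining $\lambda$ and $U$. If $\zeta,\zeta'$ are $G$-wandering and $T$ has finite propagation on $\ell^2(G)$, then
\[
J_{\zeta'}TJ_\zeta^*=\sum_{x,y\in G}T_{x,y}\,|U_x\zeta'\rangle\langle U_y\zeta|
\]
is locally compact and has finite propagation. It is invariant under any subgroup of $G$ under which $T$ is invariant.

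In particular, $\Ad_{J_\zeta}$ and $\Ad_{J_{\zeta'}}$ map $\Cstr(G,\bar\sigma)$ into $\Cst(X)^G$. They are conjugate by the partial isometry $J_{\zeta'}J_\zeta^*\in\Cst(X)^G$, so they agree on K-theory. For a unit vector $\zeta$ supported in the chosen fundamental domain, $\Ad_{J_\zeta}$ is the corner embedding $T\mapsto T\otimes|\zeta\rangle\langle\zeta|$. Hence
\begin{equation}\label{eq:wandering}
\alpha_G^{-1}=\K_i(\Ad_{J_\zeta})\quad\text{for every $G$-wandering $\zeta$.}
\end{equation}
This proves that $\alpha_G$, and therefore $\phi_{H\backslash G}$, is independent of choices.

The vector $\delta_1\in\ell^2(G)$ is $H$-wandering, and its isometry is the inclusion $j\colon\ell^2(H)\to\ell^2(G)$. So \eqref{eq:wandering} gives $\K_i(\kappa)=\K_i(\Ad_j)\circ\phi_{H\backslash G}$. Composing with $\Ad_{J_\zeta}\colon\Cst(G,\ell^2(G))^H\to\Cst(X)^H$, we get
\[
\K_i(\iota_{H\backslash G})\circ\alpha_G^{-1}=\K_i(\Ad_{J_\zeta j})\circ\phi_{H\backslash G}=\alpha_H^{-1}\circ\phi_{H\backslash G},
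\]
because $J_\zeta j$ is the isometry of $\zeta$ viewed as an $H$-wandering vector. The last assertion follows from continuity of K-theory.
\end{proof}

\section{Weak topological phases for nilpotent groups}\label{sec:weak}

We return to the hypotheses of Theorem~\ref{thm:main}. By Proposition~\ref{prop:crossed},
\[
\Cst(X)^\SB=A_\SB\rtimes_{\bar\sigma}\Gamma,\qquad A_\SB=\overline{\textstyle\bigcup_{G\in\SB}A_G}.
\]
Up to the twist and the tensor factor $\Cpt$, this is a generalized Bunce--Deddens algebra in the sense of Orfanos \cite{Orf}. Its K-theory does not depend on $\dim\Hil_D$.

\subsection{Divisibility of the kernel}

The next proof applies Lemma~\ref{lem:inj} with finite coefficients. The way it kills torsion is modelled on the standard proof that polycyclic groups are good in Serre's sense, cf.~\cite[\S I.2.6]{Ser}.

\begin{proposition}\label{prop:divisible}
The kernel of $\K_i(\Cst(X)^\SB)\to\K_i(\Cst(X))$ is a $\Q$-vector space.
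\end{proposition}

\begin{proof}
For $n\geq2$, let $C_n$ be the mapping cone of the unital embedding $\F\to\Mat_n(\F)$. For any $A$, the groups $\K_*(A\otimes C_n)$ lie in a natural long exact sequence with multiplication by $n$ on $\K_*(A)$. In particular, $T=\K_i(C_n)$ is finite. Lemma~\ref{lem:product} and the five lemma give $\K_i(A_1\otimes C_n)=\Map(\Gamma,T)$. By continuity, $\K_i(A_\SB\otimes C_n)$ is the subgroup of functions which factor through a finite quotient of $\Gamma$.

This subgroup also satisfies the hypothesis of Lemma~\ref{lem:inj}. To see this, let $f$ factor through a finite quotient $Y$ of $\Gamma/\Gamma_{j-1}$, let $m$ be the order of $a_j$ in $Y$, and put $e=|T|$. The element $a_j$ has order $em$ in $\Gamma/\langle\Gamma_{j-1},a_j^{em}\rangle$. Like every finitely generated nilpotent group, this group is residually finite \cite[\S5.4]{Rob}. So there is a finite quotient $Y'$ of $\Gamma/\Gamma_{j-1}$, lying over $Y$, in which $a_j$ has order $em$. The sum of $f$ over an $a_j$-orbit in $Y'$ lies in $eT=0$. Hence $u(x)-u(xa_j)=f(x)$ has a solution on $Y'$.

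In both modules the invariants are the constants. By Lemma~\ref{lem:inj}, the inclusion $\Cst(X)^\SB\subseteq\Cst(X)$ becomes a K-theory isomorphism after tensoring with $C_n$. Its mapping cone $C$ thus has $\K_*(C\otimes C_n)=0$, so every $n$ is invertible on $\K_*(C)$. By Theorem~\ref{thm:main}, the inclusion is surjective on K-theory in all degrees. So $\K_i(C)$ is the kernel in question.
\end{proof}

\subsection{Symmetry breaking computation}

\begin{lemma}\label{lem:rational}
The map $\K_i(\Cst(X)^\Gamma)\otimes\Q\to\K_i(\Cst(X)^\SB)\otimes\Q$ is bijective.
\end{lemma}

\begin{proof}
Let $E_j=\K_*(\Cpt\rtimes_{\bar\sigma}\Gamma_j)\otimes\Q$. By the PV sequence and (P2), the $\Gamma$-module $E_j$ is an extension of a submodule of $E_{j-1}$ by a quotient of $E_{j-1}$. Inductively, it is finite-dimensional in each degree and $\Gamma$ acts on it unipotently.

Normal subgroups $N$ are cofinal in $\SB$. So it suffices to show that each inclusion $A_{N\Gamma_j}\subseteq A_{N\Gamma_{j-1}}$ gives a rational K-theory isomorphism of crossed products by $\Gamma$. By (P1), we may cross with $\Gamma_j$ instead. The group $\Gamma_{j-1}$ acts trivially on both algebras. After crossing with it, the inclusion therefore induces
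\[
P^{a_j}\otimes E_{j-1}\subseteq P\otimes E_{j-1},\qquad P=\Map(\Gamma/N\Gamma_{j-1},\Q),
\]
on rational K-theory, with $a_j$ acting diagonally. Now $a_j$ has finite order on $P$ and is unipotent on $E_{j-1}$. So $1$ is not an eigenvalue of $a_j$ on $(P/P^{a_j})\otimes E_{j-1}$. The inclusion thus induces isomorphisms on the kernel and cokernel of $1-a_j$, and the $j$-th PV sequence finishes the proof.
\end{proof}

\begin{theorem}\label{thm:colimit}
Under the hypotheses of Theorem~\ref{thm:main}, all the comparison maps \eqref{eq:comparison} are isomorphisms, and
\[
\K_i(\Cst(X)^\SB)\simeq\Q^{r_i}\oplus\K_{i-d}(\F),\qquad r_i=\rank\K_i(\Cstr(\Gamma))-\rank\K_{i-d}(\F).
\]
The formula holds for non-ample modules as well. The map in Corollary~\ref{cor:virtual} is also an isomorphism.
\end{theorem}

\begin{proof}
The kernel in Proposition~\ref{prop:divisible} is divisible with cyclic quotient, so it is the maximal divisible subgroup. The weak classes are therefore exactly those which vanish in $\K_i(\Cst(X))$, and the comparison maps are injective. A divisible subgroup is a direct summand, and the dimension of this one is given by Lemma~\ref{lem:rational} and \eqref{eq:untwist}. We noted above that $\dim\Hil_D$ plays no role in $\K_i(\Cst(X)^\SB)$. In Corollary~\ref{cor:virtual}, the groups $\widetilde\Gamma$ and $\Gamma$ have the same colimit algebra, by cofinality.
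\end{proof}

\begin{example}
For $\Gamma=\Z^d$ with $d\geq1$, the split PV sequences give
\[
\K_i(\Cstr(\Z^d))\simeq\bigoplus_{k=0}^d\K_{i-k}(\F)^{\binom dk}.
\]
So $r_i$ is the sum of $\binom dk$ over $0\leq k<d$, with $k\equiv i \pmod 2$ if $\F=\C$ and $k\equiv i\pmod 4$ if $\F=\R$. These are the two colimits of \cite[\S4.3]{LT}. Every complex $2$-cocycle on $\Z^d$ is cohomologous to a bicharacter \cite{Kle}, hence is exponential. This gives the twisted colimit of \cite[\S7.1]{LT}.

For the integer Heisenberg group, $d=3$ and both complex K-groups of $\Cstr(\Gamma)$ are $\Z^3$ \cite{AP}. The colimit is $\Q^3$ in degree $0$ and $\Q^2\oplus\Z$ in degree $1$, as found in \cite[\S6.2]{LT}.
\end{example}

\section{Conclusion and outlook}

For finitely generated torsion-free nilpotent groups with exponential cocycles, the strong invariant, the coarse invariant and the iterated boundary $\Delta$ of a class carry the same information. This includes untwisted real K-theory, about which Li and Thiang ask in \cite[\S8]{LT}. Our argument relies on a central series. It does not address groups such as surface groups, to which the Dirac operator method also applies, as they remark in \cite[\S5.3.2]{LT}.

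\appendix
\section{Products in KO-theory}\label{app:real}

We complete the proof of Lemma~\ref{lem:product} for $\F=\R$. A real C*-algebra $A$ with complexification $A_\C$ has a natural exact sequence \cite[\S1.4]{Sch}, \cite{Boe}
\[
\K_{i+1}(A)\to\K_{i+1}(A_\C)\to\K_{i-1}(A)\to\K_i(A)\to\K_i(A_\C).
\]
Evaluation maps this sequence for $A_1$ to the product over $\Gamma$ of the sequences for $\Cpt$. It is bijective on the complex terms. By the five lemma, bijectivity in the real degrees $i+1$ and $i$ implies bijectivity in degree $i-1$. Degrees $1$ and $0$ were treated in Lemma~\ref{lem:product}, so descending induction and Bott periodicity give all the others.

\end{document}
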